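\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Afr}{\mathfrak{A}}
\newcommand{\Gfr}{\mathfrak{G}}
\newcommand{\Tfr}{\mathfrak{T}}
\newcommand{\Ufr}{\mathfrak{U}}
\newcommand{\Wfr}{\mathfrak{W}}
\newcommand{\Xfr}{\mathfrak{X}}
\newcommand{\Yfr}{\mathfrak{Y}}
\newcommand{\Zfr}{\mathfrak{Z}}
\newcommand{\mfr}{\mathfrak{m}}
\newcommand{\Nc}{\mathcal{N}}
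\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tor}{\mathcal{T}\!or}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}{\underline}
\newcommand{\TStk}{\mathsf{TStk}}
\newcommand{\TwFan}{\mathsf{TwFan}}
\newcommand{\StkFan}{\mathsf{StkFan}}
\newcommand{\simto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Face}{Face}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator*{\colim}{colim}

\title{Toric Stacks over Any Base and Twisted Stacky Fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field of characteristic zero, Nolan has shown that normal toric stacks of finite type with affine diagonal and diagonalizable stabilizers form a 2-category equivalent to that of stacky fans.
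We extend this classification to an arbitrary base scheme, to all quasi-separated toric stacks, and to reductive stabilizers in every characteristic.
The classifying objects are ``twisted stacky fans'': the poset of cones becomes a stack of categories on the \'etale site of the base, and each cone acquires a homomorphism from its Tate-twisted lattice to its automorphism group.
We read off from the fan whether the diagonal is separated, quasi-affine, or affine.
In particular, Nolan's theorem holds as stated over every separably closed field.
Examples show that no discrete classification survives if normality or the hypothesis on stabilizers is dropped.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be any scheme.
This paper describes the toric stacks over $S$, together with their morphisms and 2-morphisms, by combinatorial data.
We use the following definition.

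\begin{dfn} \label{dfn:toric}
A \emph{stacky torus} over $S$ is a commutative group stack which is \'etale-locally of the form $\GG_m^r \times BD$ with $D$ diagonalizable of finite type.
A \emph{toric stack} over $S$ is an algebraic stack $\Xfr$, quasi-separated and locally of finite presentation over $S$, with an action of a stacky torus $\Tfr$ and an equivariant open immersion $j: \Tfr \hookrightarrow \Xfr$, such that:
\begin{itemize}
    \item $\Tfr$ is dense in every fiber of $\Xfr \to S$,
    \item The fibers of $\Xfr \to S$ are normal, and
    \item The stabilizer of every geometric point is almost reductive.
\end{itemize}
Here a group scheme $G$ of finite type over an algebraically closed field is \emph{almost reductive} if $G^0/Z$ is a smooth reductive group for some central diagonalizable $Z \subset G^0$.
\end{dfn}

\begin{rmk}
In characteristic zero, almost reductive means reductive.
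In characteristic $p$, the class contains all linearly reductive group schemes, all smooth reductive groups, and all finite \'etale groups, tame or not.
We do not assume that $\Xfr$ is flat or quasi-compact over $S$, that its diagonal is separated, that its fibers are geometrically normal, or that $\Tfr$ is split.
\end{rmk}

\subsection{What was known?}

Stacky fans were introduced by Borisov, Chen, and Smith \cite{BCS}.
Smooth separated toric Deligne--Mumford stacks were classified by Iwanari \cite{Iwa} and by Fantechi, Mann, and Nironi \cite{FMN}.
Gillam and Molcho \cite[Theorem 3.10.7]{GM} treated the normal separated case with trivial generic stabilizer, using the fans of Tyomkin \cite{Tyo}.

For Artin stacks with affine diagonal and linearly reductive stabilizers, Geraschenko and Satriano proved a stacky Sumihiro theorem \cite[Theorem 4.5]{GS}; their global statement was amended in \cite{GSe}.
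They work in characteristic zero, and remark that their techniques apply over separably closed fields.

The starting point of this paper is the theorem of Nolan \cite[\S 11]{Nol}.
Over an algebraically closed field of characteristic zero, he constructs an equivalence from a 2-category $\StkFan$ of stacky fans to the 2-category of toric stacks of finite type with affine diagonal and diagonalizable stabilizers.
He leaves open whether the hypotheses on the field can be weakened \cite[\S 1.7]{Nol}.

Cones with automorphisms are familiar from logarithmic geometry.
Over a field, Cavalieri, Chan, Ulirsch, and Wise \cite[Theorem 6.11]{CCUW} identify cone stacks with the Artin fans of \cite{AW, ACMW}.
In their theorem, the existence of an \'etale cover by Artin cones is part of the definition, and they note that a logarithmically \'etale stack need not have such a cover \cite[Example 6.10]{CCUW}.
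This failure already occurs for smooth toric stacks with trivial torus (Example~\ref{ex:twist}), so cone stacks are not enough for us.

\subsection{What is the classification?}

Following \cite{Nol}, a \emph{toric groupoid} is the Picard groupoid attached to a complex $\ZZ^a \to \ZZ^b$ in degrees $-1$ and $0$.
When $S$ is the spectrum of a separably closed field $k$, our fans look as follows.
Put $\widehat{\ZZ}'(1) = \lim_n \mu_n(k)$, where $n$ runs over the integers invertible in $k$.

\begin{dfn}[Special case of Definition~\ref{dfn:fan}]
A \emph{twisted stacky fan} $\Sigma$ over $k$ consists of:
\begin{itemize}
    \item A toric groupoid $\Nc$,
    \item A small category $|\Sigma|$ with finite hom-sets and an initial object,
    \item A functor $\sigma \mapsto (P_\sigma \to \Nc)$ to sharp toric monoids over $\Nc$, sending arrows to embeddings of faces and identifying each $|\Sigma|_{/\sigma}$ with the face poset of $P_\sigma$, and
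    \item Continuous homomorphisms $\theta_\sigma: P_\sigma^\gp \otimes \widehat{\ZZ}'(1) \to \Aut(\sigma)$, natural in $\sigma$, whose images act trivially on $P_\sigma$.
\end{itemize}
\end{dfn}

Over a general base, the same data vary over the \'etale site of $S$.
Our main theorem is:

\begin{thm}[Theorem~\ref{thm:main}] \label{mainthm:A}
For every scheme $S$, there is an equivalence of 2-categories
\[
    \Xfr_{-}: \TwFan_S \simto \TStk_S
\]
from twisted stacky fans over $S$ to toric stacks over $S$.
\end{thm}

The separation conditions on a toric stack now become conditions on the category $|\Sigma|$.

\begin{thm}[Theorem~\ref{thm:diagonal}]
The diagonal of $\Xfr_\Sigma \to S$ is:
\begin{enumerate}
    \item Separated if and only if no object of $|\Sigma|$ has a nontrivial automorphism.
    \item Quasi-affine if and only if $|\Sigma|$ is a sheaf of posets. This is exactly when the stacky Sumihiro theorem holds for $\Xfr_\Sigma$.
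    \item Affine if and only if $|\Sigma|$ is a sheaf of meet-semilattices.
\end{enumerate}
In all three cases the stabilizers of $\Xfr_\Sigma$ are diagonalizable.
\end{thm}

This answers Nolan's question.
His theorem holds as stated over every separably closed field, and over any field once stacky fans are replaced by their Galois forms (Corollary~\ref{cor:field}).
We also find that toric stacks are automatically flat, and that they lift uniquely along nilpotent thickenings of the base (Corollary~\ref{cor:rigid}).

\subsection{Where do the twists come from?}

Let $V_P$ be an affine toric variety with torus $T_P$ and a fixed point.
When the diagonal is not separated, the \'etale charts of $\Xfr/\Tfr$ have the form $[V_P/T_P]$ with $T_P$ acting through its $n$th power map.
The $n$-torsion of $T_P$ acts by automorphisms on such a chart, and this action is $\theta$.
It is nontrivial exactly when one cannot take $n = 1$.
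Related monodromy appears in the description of constructible sheaves on toric varieties in \cite{vDdB}.

\subsection{Can the remaining hypotheses be dropped?}

Without normality, or without the condition on stabilizers, there are continuous moduli (Examples~\ref{ex:nonnormal} and~\ref{ex:algebras}).
In characteristic $p$, one cannot weaken ``almost reductive'' to ``geometrically reductive'' (Example~\ref{ex:alpha}).
Quasi-separatedness is a standing finiteness assumption, and we prove nothing without it.

\subsection{Organization}

\begin{enumerate}
    \item Part~\ref{part:dfn} defines twisted stacky fans and the local models.
    \item Part~\ref{part:local} proves the local structure theorem.
    As in \cite[\S 9]{Nol}, we pass to the quotient $\Xfr/\Tfr$.
    The main outside input is the local structure theory of \cite{AHR1, AHR2, AHHR}.
    \item Part~\ref{part:equiv} classifies the quotients $\Xfr/\Tfr$ and then the $\Tfr$-torsors over them.
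    This proves Theorem~\ref{mainthm:A}, without using the classification in \cite{Nol}.
    \item Part~\ref{part:app} treats the diagonal, consequences, and examples.
\end{enumerate}

\subsection{Conventions and notation}

\begin{itemize}
    \item We follow \cite{Stacks}. Thus quasi-separated means that the diagonal is quasi-compact and quasi-separated (qcqs), and \'etale morphisms need not be representable.
    \item We regard stacks locally of finite presentation over $S$ as hypercomplete sheaves of spaces on the \'etale site of $S$-schemes locally of finite presentation. Colimits and quotients are formed among such sheaves. All 2-morphisms are invertible.
    \item Unless stated otherwise, $U$ denotes an \'etale $S$-scheme, and ``locally'' means \'etale-locally on $U$.
    \item Geometric points have algebraically closed residue field. If $\Yfr \to \Zfr$ is \'etale and $z$ is a geometric point of $\Zfr$, we view the fiber $\Yfr_z$ as a groupoid.
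    \item A monoid $P$ is \emph{toric} if it is finitely generated, integral, and saturated with $P^\gp$ free. It is \emph{sharp} if $0$ is its only unit. We write $D(M)$ for the diagonalizable group with character group $M$.
\end{itemize}

\part{Twisted stacky fans and local models} \label{part:dfn}

\section{Twisted stacky fans}

\subsection{Cones and twists}

A \emph{cone} on $U$ is a locally constant \'etale sheaf $P$ of sharp toric monoids.
Faces of cones are also understood to be locally constant.
A homomorphism of cones is a \emph{face map} if it is an isomorphism onto a face.
It is \emph{interior} if on no stalk does its image lie in a proper face.
Every homomorphism is uniquely an interior map followed by the inclusion of a face.

Put $P^\vee = \ul{\Hom}(P, \NN)$, $T_P = P^\gp \otimes \GG_m$, and $V_P = \Spec_U \Oc_U[P^\vee]$.
The \emph{vertex} is the $T_P$-fixed section $0: U \to V_P$, and $0_s$ is its value at a geometric point $s$.
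A homomorphism $P \to P'$ is interior if and only if $V_P \to V_{P'}$ preserves vertices.

For integers $n \mid m$ invertible on $U$, we have surjections $T_P[m] \to T_P[n]$, $t \mapsto t^{m/n}$.

\begin{dfn}
Let $G$ be an \'etale sheaf of groups on $U$.
A \emph{$P$-twist in $G$} is a global section of the sheaf associated with
\[
    U' \mapsto \colim_{n \text{ invertible on } U'} \Hom\big(T_P[n]|_{U'}, G|_{U'}\big).
\]
It \emph{has level $n$} if $n$ is invertible on $U$ and the twist comes from a homomorphism $T_P[n] \to G$.
\end{dfn}

Identities between twists are to be read locally, at a common level.

\subsection{Twisted cone stacks}

\begin{dfn}
A \emph{twisted cone stack} $\Delta$ over $S$ consists of:
\begin{itemize}
    \item A stack $|\Delta|$ of essentially small categories on the small \'etale site of $S$,
    \item A morphism $\sigma \mapsto P_\sigma$ from $|\Delta|$ to the stack of cones and face maps, and
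    \item A $P_\sigma$-twist $\theta_\sigma$ in $\ul{\Aut}(\sigma)$ for every $\sigma$, compatible with restriction,
\end{itemize}
such that, for all $\sigma, \tau \in |\Delta|(U)$:
\begin{enumerate}
    \item[(F1)] The induced functor from $|\Delta|(U)_{/\sigma}$ to the poset of faces of $P_\sigma$ is an equivalence.
    \item[(F2)] Each $\theta_\sigma(t)$ acts trivially on $P_\sigma$, and $g \circ \theta_\tau(t) = \theta_\sigma(g(t)) \circ g$ for all $g: \tau \to \sigma$.
    \item[(F3)] The \'etale algebraic space $\ul{\Hom}(\tau, \sigma)$ is qcqs over $U$.
\end{enumerate}
A morphism $f: \Delta \to \Delta'$ is a morphism of stacks $|\Delta| \to |\Delta'|$ with interior maps $f_\sigma: P_\sigma \to P_{f(\sigma)}$, natural in $\sigma$, such that $f(\theta_\sigma(t)) = \theta_{f(\sigma)}(f_\sigma(t))$.
A 2-morphism is a natural isomorphism compatible with the maps $f_\sigma$.
\end{dfn}

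We write $T_\sigma = T_{P_\sigma}$ and $V_\sigma = V_{P_\sigma}$, and we call a level of $\theta_\sigma$ a level of $\sigma$.
By (F1), every arrow of $|\Delta|(U)$ is a monomorphism, and an arrow is invertible if it is so on cones.
Hence, by (F2), a level of $\sigma$ is also a level of every $\tau$ mapping to $\sigma$.

It is convenient to repackage morphisms.
Suppose we are given a groupoid $F(P)$ for every cone $P$ on every $U$, contravariantly in $U$ and in $P$.
Suppose also that each $x \in F(P)$ carries a $P$-twist $\theta_x$ in $\ul{\Aut}(x)$.
A \emph{$\Delta$-family in $F$} consists of objects $x_\sigma \in F(P_\sigma)$ and isomorphisms $x_g: x_\tau \to g^* x_\sigma$ for $g: \tau \to \sigma$, compatible with composition and restriction, such that
\begin{equation} \label{eq:family}
    x_{\theta_\sigma(t)} = \theta_{x_\sigma}(t).
\end{equation}

\begin{ex} \label{ex:family}
Let $\Delta'\langle P \rangle$ be the groupoid of pairs $(\sigma', h)$ with $\sigma' \in |\Delta'|(U)$ and $h: P \to P_{\sigma'}$ interior.
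Give $(\sigma', h)$ the twist $t \mapsto \theta_{\sigma'}(h(t))$.
To pull back along $g: P_1 \to P$, factor $hg$ through the face generated by its image and apply (F1).
By the definitions, $\Map(\Delta, \Delta')$ is the groupoid of $\Delta$-families in $\Delta'\langle - \rangle$.
\end{ex}

\subsection{Definition of twisted stacky fans}

A \emph{toric groupoid over $S$} is a Picard stack $\Nc$ on the small \'etale site which is locally a constant toric groupoid.
By \cite[\S 1.4]{Del}, we may view it as a complex locally equivalent to some $\ZZ^a \to \ZZ^b$ in degrees $-1, 0$, and hom-groupoids are computed by $\tau^{\leq 0} R\Hom$.
Note that $\ul{\Aut}_{\Nc}(0)$ is torsion-free.

Let $\SF(\Delta, \Nc)$ be the groupoid of \emph{$\Nc$-valued support functions}.
These are collections of homomorphisms $b_\sigma: P_\sigma^\gp \to \Nc|_U$ with isomorphisms $b_\tau \cong b_\sigma \circ g$ for $g: \tau \to \sigma$, compatible with composition and restriction.
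An \emph{apex} of $\Delta$ is an object of $|\Delta|(S)$ which is initial in every $|\Delta|(U)$.
Its cone is zero by (F1).

\begin{dfn} \label{dfn:fan}
A \emph{twisted stacky fan} over $S$ is a triple $\Sigma = (\Delta, \Nc, b)$, where $\Delta$ is a twisted cone stack with an apex, $\Nc$ is a toric groupoid over $S$, and $b \in \SF(\Delta, \Nc)$.
We put $|\Sigma| = |\Delta|$.

A morphism $\Sigma \to \Sigma'$ is a triple $(f: \Delta \to \Delta',\ \phi: \Nc \to \Nc',\ \eta: \phi_* b \cong f^* b')$.
A 2-morphism is a pair of isomorphisms $f_1 \cong f_2$ and $\phi_1 \cong \phi_2$ carrying $\eta_1$ to $\eta_2$.
This defines the 2-category $\TwFan_S$.
\end{dfn}

\begin{ex} \label{ex:nolan}
Let $S$ be the spectrum of a separably closed field.
If $|\Sigma|$ is a finite poset with binary meets, then the twists are trivial, and the remaining data form a stacky fan in the sense of \cite[\S 6]{Nol}.
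Morphisms and 2-morphisms agree as well.
So $\StkFan$ is a full sub-2-category of $\TwFan_S$.
\end{ex}

\section{Admissible stacks and their local models}

\subsection{Admissible stacks}

We first record some standard group theory.

\begin{lem} \label{lem:groups}
Among group schemes of finite type over an algebraically closed field:
\begin{enumerate}
    \item A central extension of a connected diagonalizable group $Q$ by a diagonalizable group $Z$ is diagonalizable.
    \item The groups with diagonalizable identity component are closed under subgroups, quotients, and extensions.
\end{enumerate}
\end{lem}

\begin{proof}
(1). The commutator map $Q \to \ul{\Hom}(Q, Z)$ is trivial because its target is \'etale.
So the extension is commutative, and it has no unipotent part.

(2). Only extensions need an argument.
Let $G$ be connected and $N \subset G$ normal, with $N^0$ and $G/N$ diagonalizable.
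The commutators of $G/N^0$ lie in the \'etale group $N/N^0$, so $G/N^0$ is commutative.
Its unipotent part is a direct factor, hence connected, and lies in $N/N^0$, hence is trivial.
Finally $N^0$ is central by rigidity, and (1) applies.
\end{proof}

\begin{dfn}
An \emph{admissible stack} is an algebraic stack $\Yfr$, quasi-separated and locally of finite presentation over $S$, with an open substack $\Yfr^\circ$, such that:
\begin{itemize}
    \item $\Yfr^\circ$ is \'etale over $S$ and dense in every fiber,
    \item The fibers of $\Yfr \to S$ are normal, and
    \item Every geometric stabilizer has diagonalizable identity component.
\end{itemize}
A morphism of admissible stacks is \emph{pointed} if it carries $\Yfr^\circ$ into $\Yfr'^\circ$.
We write $\Map_*$ for the groupoid of pointed morphisms.
\end{dfn}

By Lemma~\ref{lem:groups}, a stack which is \'etale and quasi-separated over an admissible stack is again admissible.

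\subsection{The local models}

Let $P$ be a cone on $U$, and let $n$ be invertible on $U$.
Put
\[
    \Afr_{P,n} = [V_P/T_P], \qquad \text{where $t \in T_P$ acts by } v \mapsto t^n v.
\]
This is admissible, with $\Afr_{P,n}^\circ = BT_P[n]$.
For $n = 1$ it is the usual Artin cone.
The substack $\Afr_{P,n}^\circ$ has one point in each fiber, and it is the locus of finite stabilizers.
So it is the preimage of $\Yfr^\circ$ under any \'etale morphism to an admissible stack $\Yfr$.

For $h: P \to P'$ and $n \mid m$, the maps $V_P \to V_{P'}$ and $t \mapsto h(t)^{m/n}$ define a pointed morphism $\Afr_h: \Afr_{P,m} \to \Afr_{P',n}$.
For $h = \id$, this is an \'etale gerbe banded by $T_P[m/n]$.
Each $t \in T_P[m]$ is an automorphism of the identity of $\Afr_{P,m}$, and $\Afr_h$ carries it to $h(t)^{m/n}$.

\begin{lem} \label{lem:maps}
Let $P, P'$ be cones on $U$, and let $n \mid m$ be invertible on $U$.
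\begin{enumerate}
    \item Every morphism from $\Afr_{P,m}$ to a scheme factors uniquely through $U$. Locally, every line bundle on $\Afr_{P,m}$ comes from a unique character of $T_P$.
    \item Locally, every pointed $U$-morphism $\Afr_{P,m} \to \Afr_{P',n}$ is isomorphic to $\Afr_h$ for a unique $h$. The automorphism sheaf of $\Afr_h$ is $T_{P'}[n]$.
    \item $\Afr_h$ is \'etale if and only if $h$ is a face map.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $U = \Spec A$ and that the cones are constant.

(1). The invariants of $A[P^\vee]$ are $A$, and an invariant open subset containing the vertex section is all of $V_P$.
This gives the first claim.
The restriction of a line bundle to the vertex locally has a homogeneous generator.
Any homogeneous lift generates the line bundle, by the graded Nakayama lemma.

(2). By (1), a morphism is locally a pair $(\psi: T_P \to T_{P'},\ f: V_P \to V_{P'})$ with $f(t^m v) = \psi(t)^n f(v)$.
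Isomorphic pairs have the same $\psi$, and the isomorphisms $(\psi, f) \to (\psi, f')$ are the $t' \in T_{P'}(U)$ with $f' = t'^n f$.
Pointedness means that $f(1) \in T_{P'}$, so locally we can arrange $f(1) = 1$.
The remaining automorphisms form $T_{P'}[n]$.
Now $f(t^m) = \psi(t)^n$, so $f|_{T_P}$ is induced by a homomorphism $h: P^\gp \to P'^\gp$ with $mh = n\psi$.
It extends to $V_P \to V_{P'}$, uniquely, exactly when $h(P) \subset P'$.

(3). We may take $m = n = 1$.
Face maps then give open immersions.
For the converse, we may assume that $h$ is interior and that $U$ is a geometric point.
The preimage of $BT_{P'}$ is \'etale over $BT_{P'}$, so it is reduced and discrete.
Every point of $\Afr_{P,1}$ specializes to the vertex, so this preimage is $BT_P$.
Thus $P$ and $P'$ have the same rank, and $h^\vee(P'^\vee \setminus 0)$ generates the ideal $P^\vee \setminus 0$.
It follows that the image of $h^\vee$ contains every irreducible element.
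So $h^\vee$ is surjective, hence bijective.
\end{proof}

\subsection{Morphisms of infinite level}

For a stack $\Yfr$ over $S$, let $\Map(\Afr_{P,\infty}, \Yfr)$ be the groupoid of sections over $U$ of the stack associated with
\[
    U' \mapsto \colim_{n \text{ invertible on } U'} \Map_S(\Afr_{P|_{U'},n}, \Yfr).
\]
This is contravariant in $P$ for all homomorphisms.
It makes sense for an object $u$ to be \'etale or, if $\Yfr$ is admissible, pointed.
The action of $T_P[n]$ on the identity of $\Afr_{P,n}$ gives $u$ a $P$-twist $\theta_u$ in $\ul{\Aut}(u)$.
Every isomorphism respects these twists, and $\theta_{h^* u}(t) = h^* \theta_u(h(t))$.

The gerbe $\Afr_{P,m} \to \Afr_{P,n}$ is the rigidification along $T_P[m/n]$ \cite[\S 5.1]{ACV}.
Its universal property and \'etale descent show:
\begin{equation} \label{eq:level}
    \Map_S(\Afr_{P,n}, \Yfr) = \{ u \in \Map(\Afr_{P,\infty}, \Yfr) : \theta_u \text{ has level } n \},
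\end{equation}
as a full subgroupoid.

\part{The local structure of toric stacks} \label{part:local}

We will use the following theorem three times.

\begin{thm}[{\cite[Theorems 1.4 and 1.6]{AHHR}}] \label{thm:slice}
Let $\Yfr$ be a quasi-separated algebraic stack with affine stabilizers.
Let $y$ be a point whose residual gerbe is $BG$, for a group scheme $G$ over a separably closed field.
Let $H \cong D(M)$ be a connected diagonalizable subgroup with $G/H$ smooth (resp.\ \'etale).
Then there is a smooth (resp.\ \'etale) morphism $[\Spec R/D(M)] \to \Yfr$ whose base change to $BG$ is $BH \to BG$.
\end{thm}

The cited theorems give the quotient of an affine scheme by a nice group scheme over its good moduli space, with fiber $H$.
Since $H$ is connected, this group scheme is of multiplicative type near the point, so it becomes $D(M)$ on an \'etale neighborhood.
The points of $\Spec R$ above $y$ are fixed, because no proper closed subgroup of $D(M)$ is isomorphic to $D(M)$.

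\section{Stabilizers and equivariantization}

In this section $\Xfr$ is a toric stack, and $D$ is the automorphism group of the unit of $\Tfr$.

\subsection{The generic stabilizer}

The next lemma extends one in \cite[\S 9.1]{Nol}.
More care is needed here, since automorphism groups need not be separated.

\begin{lem} \label{lem:faithful}
For every scheme $Y$ and every $x \in \Xfr(Y)$, the central homomorphism $D_Y \to \ul{\Aut}(x)$ given by the action is a monomorphism.
\end{lem}

\begin{proof}
A group algebraic space locally of finite type with trivial geometric fibers is trivial.
So we may work on a geometric fiber over $k$, with $Y \to \Xfr$ smooth, and check the claim at $y \in Y(k)$.
If it fails, then some $F \cong \mu_\ell \subset D$ with $\ell$ prime maps trivially at $y$.

Let $Y_r = \Spec \Oc_{Y,y}/\mfr^{r+1}$.
If $F \to \ul{\Aut}(x)$ is trivial over $Y_{r-1}$, then over $Y_r$ it is given by a homomorphism from $F$ to the vector group $\Lie \ul{\Aut}(x(y)) \otimes \mfr^r/\mfr^{r+1}$.
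Such a homomorphism vanishes.
So the kernel $K \to F_Y$ is a monomorphism of finite type which is an isomorphism over every $Y_r$.
It is therefore \'etale, hence an open immersion, near $F_y$.
Since $F$ is finite, $K = F_Y$ over a neighborhood of $y$.
This neighborhood meets the preimage of $\Tfr$, where $D$ acts faithfully.
That is a contradiction.
\end{proof}

\subsection{Reductive stabilizers have no roots}

In characteristic zero, Geraschenko and Satriano exclude noncommutative stabilizers by a highest weight argument due to Serganova \cite[\S 3]{GS}, applied on an \'etale slice.
In characteristic $p$ we only have a slice for a maximal torus, so we work in its groupoid instead.

Let $\GG_m$ act on a quasi-separated algebraic space $Z$ of finite type over an algebraically closed field, with a chosen fixed point $z$.
Write $Z^+$ for the functor of equivariant maps $\AA^1 \to Z$ sending $0$ to $z$.
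The point $z$ has an equivariant affine \'etale neighborhood \cite[\S 4.1]{AHR1}, and passing to such a neighborhood does not change $Z^+$ \cite[Lemma 1.11]{Ric}.
If $Z$ is affine, then $Z^+$ is a closed subscheme of $Z$ whose coordinate ring is nonnegatively graded, with only constants in degree zero.

\begin{prop} \label{prop:stab}
Every geometric stabilizer of $\Xfr$ has diagonalizable identity component.
\end{prop}

\begin{proof}
We will not use normality, so we may work over an algebraically closed field $k$.
Suppose the claim fails at $x \in \Xfr(k)$, and choose such an $x$ whose stabilizer $G$ has minimal dimension.
Let $\overline{G}$ be a smooth reductive quotient of $G^0$ by a central diagonalizable subgroup.
By Lemma~\ref{lem:groups}, the preimage of a maximal torus of $\overline{G}$ is diagonalizable, so $\overline{G}$ is not a torus.
Let $H$ be the identity component of this preimage.
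Then $G/H$ is smooth, and $T = H_\red$ is a maximal torus of $G$.
Since $D \subset G$ is central and $T$ is not, $\dim T > \dim D$.

\emph{Step 1: a chart.}
Theorem~\ref{thm:slice} gives a smooth map $[V_1/H] \to \Xfr$ with $V_1$ affine and a single fixed point $v_1$ above $x$.
Embed $H$ in a torus $T'$, and put $V = T' \times^H V_1$ and $v = [1, v_1]$.
Then $V$ is affine, $[V/T] \to \Xfr$ is smooth, and $T$ fixes every point of $V$ above $x$.

\emph{Step 2: a cocharacter.}
We claim that $v \in \overline{Tv'}$ for some $v' \neq v$.
Otherwise $V \to \Spec k[V]^T$ is quasi-finite at $v$, so $T$ acts trivially on a neighborhood of $v$ in $V_\red$.
Over this neighborhood $T$ maps to the inertia of $\Xfr$.
The kernel is trivial at $v$, hence has finite fibers near $v$.
At a point above $\Tfr$, this gives $\dim T \leq \dim D$, a contradiction.

The cocharacters $\lambda$ of $T$ with $\lim_{t \to 0} \lambda(t) v' = v$ are the lattice points of a nonempty open cone.
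Choose one which is not central in $\overline{G}$.
For the resulting $\GG_m$-action, $V^+$ contains $v'$.

\emph{Step 3: the attracting groupoid.}
Let $\GG_m$ act diagonally on $R = V \times_\Xfr V$, with base point $\id_v$.
It acts by conjugation on the fiber $G$ over $(v, v)$.
On an equivariant affine \'etale neighborhood of $\id_v$, choose homogeneous \'etale coordinates for the smooth first projection $R \to V$.
They identify $R^+$ with $V^+ \times \AA^d$, where the coordinates $y_1, \dots, y_d$ have positive degrees.
We have $d > 0$, because $\lambda$ has weights of both signs on $\Lie G$.
After an equivariant translation, the unit section is $V^+ \times 0$.

The second projection is an equivariant map $a: V^+ \times \AA^d \to V^+$ with $a(z, 0) = z$.
Also $a(v, y) = v$ for all $y$, since this point lies above $x$ and is therefore fixed.

\emph{Step 4: an invariant function.}
Let $Z \supsetneq \{v\}$ be a minimal reduced closed $\GG_m$-stable subscheme of $V^+$ with $a(Z \times \AA^d) \subset Z$.
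Let $\varphi \in k[Z]$ be a nonzero homogeneous function of least positive degree, and write $a^* \varphi = \sum_\alpha \varphi_\alpha y^\alpha$.
Then $\varphi_0 = \varphi$.
For $\alpha \neq 0$, the function $\varphi_\alpha$ has smaller degree, so it is constant, and it vanishes at $v$.
Hence $a^* \varphi = \varphi$.

By minimality, the zero locus of $\varphi$ is $\{v\}$.
So $\varphi: Z \to \AA^1$ is finite, and $a(z, y) = z$ for all $z \in Z$ and all $y$.
Take $z \neq v$ in $Z(k)$, and let $G'$ be the stabilizer of its image $x' \in \Xfr(k)$.
Then $z \times \AA^d \to R$ is a quasi-finite map into $G'$.
On the other hand, $x' \neq x$ specializes to $x$, so $\dim G' < \dim G$ and $G'^0$ is diagonalizable.
Thus every map $\AA^d \to G'$ is constant, contradicting $d > 0$.
\end{proof}

\subsection{Equivariantization}

We define $\TStk_S$ as in \cite[\S 7.3]{Nol}.
A morphism consists of a homomorphism $\phi: \Tfr \to \Tfr'$, a $\phi$-equivariant map $f: \Xfr \to \Xfr'$, and an equivariant isomorphism $f \circ j \cong j' \circ \phi$.
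A 2-morphism is a compatible pair of isomorphisms $\phi_1 \cong \phi_2$ and $f_1 \cong f_2$.

For $\Yfr$ admissible, let $\Tors_*(\Yfr, \Tfr)$ be the fiber of $\Map(\Yfr, B\Tfr) \to \Map(\Yfr^\circ, B\Tfr)$.
It classifies $\Tfr$-torsors on $\Yfr$ trivialized over $\Yfr^\circ$.

\begin{prop} \label{prop:eqvar}
The assignment $\Xfr \mapsto \Xfr/\Tfr$ identifies $\TStk_S$ with the 2-category of triples $(\Afr, \Tfr, c)$, where $\Afr$ is admissible with $\Afr^\circ = S$, $\Tfr$ is a stacky torus, and $c \in \Tors_*(\Afr, \Tfr)$.
A morphism of triples consists of $f \in \Map_*(\Afr, \Afr')$, $\phi: \Tfr \to \Tfr'$, and an isomorphism $\phi_* c \cong f^* c'$.
\end{prop}

\begin{proof}
Sheaves $\Xfr$ with a $\Tfr$-action are equivalent to sheaves $\Afr$ over $B\Tfr$, via $\Afr = \Xfr/\Tfr$ \cite{NSS}.
An equivariant map $j: \Tfr \to \Xfr$ corresponds to a map $S \to \Afr$ over $B\Tfr$, and one is an open immersion exactly when the other is.
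This gives the description of morphisms.
It remains to match the geometric conditions.

Let $\Xfr$ be toric.
The second homotopy sheaves of $\Afr$ are the kernels of the maps $D \to \ul{\Aut}(x)$.
So $\Afr$ is a stack in groupoids by Lemma~\ref{lem:faithful}.
Let $V \to \Xfr$ be a smooth cover by a scheme.
A map $Y \to \Afr$ from a scheme lifts \'etale-locally to $\Xfr$, and then $V \times_\Afr Y = V \times_\Xfr (\Tfr \times_S Y)$.
This is an algebraic stack with trivial inertia, smooth and surjective over $Y$.
So $\Afr$ is algebraic and locally of finite presentation.
Its diagonal pulls back to the action map $\Tfr \times_S \Xfr \to \Xfr \times_S \Xfr$.
This is qcqs, because $\Tfr \to S$ is qcqs and $\Xfr \to S$ is quasi-separated.

Conversely, if $\Afr$ is algebraic, then $\Xfr \to \Afr$ is smooth-locally a base change of $\Tfr \to S$.
So $\Xfr$ is algebraic, and $\Xfr \to \Afr$ is smooth, surjective, and quasi-compact, with affine diagonal.
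Normality and density in fibers therefore pass in both directions.

Finally, let $x$ be a geometric point of $\Xfr$ with image $a$.
The stabilizers fit into an exact sequence $1 \to D \to G_x \to G_a \to \GG_m^r$.
We conclude by Proposition~\ref{prop:stab} and Lemma~\ref{lem:groups}.
\end{proof}

\section{The local description of admissible stacks}

\subsection{Existence of charts}

\begin{prop} \label{prop:charts}
Let $y$ be a geometric point of an admissible stack $\Yfr$, lying over $s$.
Then there are an \'etale neighborhood $U$ of $s$, a cone $P$ on $U$, an integer $n$ invertible on $U$, and an \'etale $S$-morphism $\Afr_{P,n} \to \Yfr$ sending $0_s$ to $y$.
\end{prop}

\begin{proof}
Every geometric point of $\Afr_{P,n}$ is the vertex of $\Afr_{F,n}$ for some locally defined face $F$.
So it suffices to show that the \'etale maps $\Afr_{P,n} \to \Yfr$ are jointly surjective.
Their images are open, and they spread out from strict henselizations by finite presentation.
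Thus we may assume that $S = \Spec A$ is strictly henselian, with maximal ideal $\mfr$ and residue field $k$, and we need only reach a given finite type point $y$ of $\Yfr_k$.

The residual gerbe of $y$ is smooth over a finite extension of $k$, which is separably closed.
So it is some $BG$, with $G^0 \cong D(M)$.
Theorem~\ref{thm:slice} gives an \'etale map $\Wfr = [\Spec R/D(M)] \to \Yfr$, where $R$ is a finitely presented $M$-graded $A$-algebra with a fixed point above $y$.
Write $\overline{R} = R \otimes_A k$.
After inverting an element of $R_0$, the normal stack $\Wfr_k$ is connected, hence integral.

\emph{Step 1: the closed fiber.}
The preimage $\Wfr^\circ$ of $\Yfr^\circ$ is \'etale over $S$ with nonempty closed fiber, so it has a section $e$.
This is a graded homomorphism $\varphi: R \to L = \bigoplus_{m \in M} L_m$, where $\Spec L$ is a $D(M)$-torsor over $S$ and each $L_m$ is free of rank one.
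The map $e_k$ is dominant and $\Wfr_k$ is reduced, so $\overline{R} \to \overline{L}$ is injective.
Hence $\overline{R} = \bigoplus_{m \in Q} \overline{L}_m$ for a finitely generated submonoid $Q \subset M$.
We note:
\begin{itemize}
    \item $Q$ is sharp, since a unit of nonzero degree would rule out a fixed point.
    \item $M/Q^\gp$ is finite of order invertible in $k$, since the stabilizer $D(M/Q^\gp)$ of $e_k$ is \'etale.
    \item $Q$ is saturated. Indeed, choose a lattice $\widetilde{M}$ surjecting onto $M$, and let $\widetilde{Q}$ be the preimage of $Q$. The induced $D(\widetilde{M})$-torsor over $\Wfr_k$ is normal. It is isomorphic to $\Spec k[\widetilde{Q}]$, because it is trivial over $e_k$. So $\widetilde{Q}$ is saturated, and hence so is $Q$.
\end{itemize}
Since $Q$ is sharp and saturated, $Q^\gp$ is torsion-free.
The torsion of $M$ therefore has order invertible in $k$, so it vanishes because $G^0$ is connected.
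Thus $M$ is a lattice, and we may identify $L$ with $A[M] = \bigoplus_m A\chi^m$.

\emph{Step 2: the total space.}
By Gordan's lemma, $R_0$ is a finitely generated $A$-algebra and each $R_m$ is a finite $R_0$-module.
Write $R_0 = A \oplus J$, where $J = \ker \varphi|_{R_0}$ is a finitely generated ideal.
Since $\overline{R}_0 = k$, we have $J = \mfr J$.
By Nakayama's lemma, $J$ is killed by an element of $1 + \mfr R_0$.
After inverting this element, $R_0 = A$.

Now each $R_m$ is a finite $A$-module.
By Nakayama's lemma again, it is zero for $m \notin Q$.
For $m \in Q$, it is cyclic and surjects onto $A\chi^m$, so it maps isomorphically to $A\chi^m$.
Hence $R = A[Q]$.

Let $P = Q^\vee$, and let $n$ be the order of $M/Q^\gp$.
Multiplication by $n$ defines $M \to Q^\gp$, hence an \'etale isogeny $T_P \to D(M)$.
This gives an \'etale surjection $\Afr_{P,n} \to \Wfr$.
\end{proof}

\subsection{Lifting along \'etale morphisms}

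At infinite level, the local models behave like strictly henselian schemes.

\begin{prop} \label{prop:lift}
Let $P$ be a cone on $U$, let $s$ be a geometric point of $U$, and let $f: \Afr_{P,n} \to \Zfr$ be a morphism.
Let $\Yfr \to \Zfr$ be \'etale and quasi-separated.
Then evaluation at $0_s$ is an equivalence
\[
    \colim_{(U', m)} \{ \text{lifts } \Afr_{P|_{U'},m} \to \Yfr \text{ of } f \} \simto \Yfr_{f(0_s)},
\]
where $U'$ runs over \'etale neighborhoods of $s$ and $m$ over multiples of $n$ invertible on $U'$.
If the fiber is discrete, one may take $m = n$.
\end{prop}

\begin{proof}
We may assume that $S = U$ and $f = \id$, so $\Yfr$ is admissible.
Given an object $y$ of the fiber, Proposition~\ref{prop:charts} provides an \'etale map $\Afr_{P',m} \to \Yfr$ with vertex $y$.
We can enlarge $m$ so that $n \mid m$.
By Lemma~\ref{lem:maps}, the composite to $\Afr_{P,n}$ is locally $\Afr_h$ for a face map $h$.
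It preserves the vertex, so $h$ is an isomorphism near $s$.

This gives a lift whose value is $y$, except that the identification of its image with $0_s$ may differ by an automorphism of $0_s$.
That automorphism lifts to $\Afr_{P,m}$, because $t \mapsto t^{m/n}$ is surjective.
So evaluation is essentially surjective.

For fullness, apply essential surjectivity to the $\ul{\Isom}$ space of two lifts, which is \'etale and quasi-separated over $\Afr_{P,m}$.
For faithfulness, apply it to the open locus where two isomorphisms agree.
If the fiber is discrete, then $T_P[m/n]$ locally acts trivially on every lift, so the lift descends to $\Afr_{P,n}$.
\end{proof}

\part{The equivalence of 2-categories} \label{part:equiv}

\section{Admissible stacks via twisted cone stacks}

\subsection{The twisted cone stack of charts}

\begin{cons}
Let $\Yfr$ be admissible.
An object $\sigma$ of $|\Delta(\Yfr)|(U)$, called a \emph{chart}, is a cone $P_\sigma$ on $U$ with an \'etale map $u_\sigma: \Afr_{P_\sigma,\infty} \to \Yfr$.
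An arrow $\tau \to \sigma$ is a face map $g: P_\tau \to P_\sigma$ with an isomorphism $u_\tau \cong g^* u_\sigma$.
Put $\theta_\sigma(t) = (\id, \theta_{u_\sigma}(t))$.
\end{cons}

Axioms (F1) and (F2) hold by construction.
We check (F3) in Proposition~\ref{prop:colim}; it is not used before then.

\subsection{The diagram of local models}

Let $\Delta$ be a twisted cone stack.
Define a 2-category $I = I_\Delta$ as follows:
\begin{itemize}
    \item Objects are triples $i = (U, \sigma, n)$, with $\sigma \in |\Delta|(U)$ of level $n$.
    \item 1-morphisms $(U, \sigma, n) \to (U', \sigma', n')$ exist only if $n' \mid n$. They consist of an $S$-morphism $U \to U'$ and an arrow $g: \sigma \to \sigma'|_U$.
    \item 2-morphisms $g \Rightarrow g'$, over a common $U \to U'$, are the $t \in T_{\sigma'}[n'](U)$ with $g' = \theta_{\sigma'}(t) \circ g$.
\end{itemize}
Postcomposition with $g'': (U', \sigma', n') \to (U'', \sigma'', n'')$ sends $t$ to $g''(t)^{n'/n''}$, which is allowed by (F2).
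We obtain a diagram $i \mapsto \Afr_i = \Afr_{P_\sigma,n}$, in which $g$ goes to $\Afr_g$ and $t$ goes to the automorphism $t$ of $\Afr_g$.

\begin{lem} \label{lem:limits}
\leavevmode
\begin{enumerate}
    \item For any stack $\Yfr$, the groupoid $\lim_I \Map_S(\Afr_i, \Yfr)$ is that of $\Delta$-families in $\Map(\Afr_{-,\infty}, \Yfr)$.
    \item If 2-morphisms act as identities, then $\lim_I \Hom(P_\sigma^\gp, \Nc|_U) = \SF(\Delta, \Nc)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I_1$ be the underlying 1-category of $I$.
A limit of groupoids over $I$ is the full subgroupoid of the limit over $I_1$ cut out by one equation for each 2-morphism.

Let $C$ be the category of all pairs $(U, \sigma)$, and let $C'$ consist of those which have a level.
The forgetful functor $I_1 \to C'$ is cofinal.
Indeed, the comma category under $(U, \sigma)$ contains the cofiltered poset of levels of $\sigma$ as a coreflective subcategory.
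Moreover, $C'$ is a sieve in $C$ which covers every object.
So, for a contravariant functor on $C$ satisfying \'etale descent, the limits over $I_1$ and over $C$ agree.

(1). Apply this to $\Map(\Afr_{P_\sigma,\infty}, \Yfr)$.
The equations for 2-morphisms are \eqref{eq:family}, and they imply the level conditions in \eqref{eq:level}.

(2). The equations say that each $\theta_\sigma(t)$ induces the trivial automorphism of $b_\sigma$.
This is automatic, because $t$ is torsion and $\ul{\Aut}(b_\sigma)$ is torsion-free.
\end{proof}

Let $s$ be a geometric point of $S$, and let $\tau$ be an object of the stalk $|\Delta|_s$.
For $j = (U_j, \sigma, n)$, put
\[
    \Phi_\tau(j) = \colim_{(U,m)} \Map_I\big((U, \tau, m), j\big) = \coprod_{s'} \big[ \Hom(\tau, \sigma_{s'}) / T_\sigma[n]_{s'} \big].
\]
The colimit runs over the \'etale neighborhoods of $s$ and the levels of $\tau$, and $s'$ runs over the lifts of $s$ to $U_j$.
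The functor $\Phi_\tau$ is a filtered colimit of corepresentable functors, so
\begin{equation} \label{eq:contractible}
    \colim_{j \in I} \Phi_\tau(j) \simeq *.
\end{equation}
A $\Delta$-family of \'etale maps $u_\sigma: \Afr_{P_\sigma,\infty} \to \Yfr$ gives evaluation maps
\begin{equation} \label{eq:eval}
    \Phi_\tau(j) \to (\Afr_j)_{u_\tau(0_s)},
\end{equation}
natural in $j$.
We call the family an \emph{atlas} if the $u_\sigma$ are jointly surjective and all the maps \eqref{eq:eval} are equivalences.
In that case, for $\tau, \sigma \in |\Delta|(U)$ with $\sigma$ of level $n$, evaluation gives an isomorphism of \'etale $U$-stacks
\begin{equation} \label{eq:hom}
    \big[ \ul{\Hom}(\tau, \sigma)/T_\sigma[n] \big] \simto U \times_{u_\tau(0),\, \Yfr_U} \Afr_{P_\sigma,n},
\end{equation}
as one checks on geometric fibers.

\subsection{Gluing the local models}

\begin{lem} \label{lem:etale_colim}
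Let $(\Yfr_i)_{i \in I}$ be a diagram of algebraic stacks \'etale over an algebraic stack $\Zfr$.
Suppose that $\colim_i (\Yfr_i)_z$ is a 1-type for every geometric point $z$.
Then $\colim_i \Yfr_i$ is an algebraic stack \'etale over $\Zfr$, with these fibers.
\end{lem}

\begin{proof}
Colimits of sheaves commute with base change, and the claim is smooth-local on $\Zfr$.
So we may assume that $\Zfr$ is a scheme.
Algebraic stacks \'etale over $\Zfr$ are then equivalent, by pullback, to stacks on its small \'etale site: both are presented by groupoids in \'etale algebraic spaces.
Pullback preserves colimits, and fibers correspond to stalks.
Finally, stalks preserve colimits and detect 1-truncatedness.
\end{proof}

\begin{prop} \label{prop:colim}
Let $\Yfr$ be admissible.
\begin{enumerate}
    \item The charts of $\Yfr$ form an atlas, $\Delta(\Yfr)$ satisfies \textup{(F3)}, and $\Yfr = \colim_{I_{\Delta(\Yfr)}} \Afr_i$.
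    \item Any atlas of $\Yfr$ indexed by a twisted cone stack $\Delta$ induces an equivalence $\Delta \simto \Delta(\Yfr)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1). The charts are jointly surjective by Proposition~\ref{prop:charts}.
By Proposition~\ref{prop:lift}, the target of \eqref{eq:eval} is the groupoid of germs of lifts of $u_\tau$ to $\Afr_j$.
Such a lift is \'etale.
By Lemma~\ref{lem:maps}, it is given by a point $s'$, a face map $g$, and an isomorphism $u_\tau \cong g^* u_\sigma$, and isomorphisms between lifts are given by $T_\sigma[n]$.
This groupoid is $\Phi_\tau(j)$.

Axiom (F3) follows from \eqref{eq:hom}, because $\Yfr$ is quasi-separated.
Every geometric point of $\Yfr$ is some $u_\tau(0_s)$.
So, by \eqref{eq:contractible} and Lemma~\ref{lem:etale_colim}, the map $\colim_i \Afr_i \to \Yfr$ is \'etale with contractible fibers, hence an isomorphism.

(2). We check on stalks.
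The map $\Hom(\tau, \sigma) \to \Hom(u_\tau, u_\sigma)$ is $T_\sigma[n]$-equivariant.
By (1), it induces an equivalence of action groupoids, so it is bijective.
The vertex of any chart lies in the image of some $u_\sigma$, so that chart maps to $u_\sigma$ by (1).
By (F1), it is then isomorphic to $u_\tau$ for some $\tau \to \sigma$.
\end{proof}

To glue an abstract $\Delta$, we use Olsson's stack $\Tor_S$ of fine saturated logarithmic structures on $S$-schemes.
We need the following facts \cite[Theorem 1.1 and \S 5]{Ols}.
The stack $\Tor_S$ is algebraic and locally of finite presentation over $S$.
The canonical logarithmic structures give representable \'etale maps $\Afr_{P,1} \to \Tor_S$, which are jointly surjective and compatible with face maps.
Over a geometric point $s$ of the base, the fiber of $\Afr_{P',1}$ above the image of $0_s \in \Afr_{P,1}$ is the set $\Face(P, P')$ of face maps $P \to P'$.

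\begin{prop} \label{prop:realize}
For every twisted cone stack $\Delta$, the sheaf $\Afr_\Delta = \colim_{I_\Delta} \Afr_i$ is an admissible stack, and the tautological $\Delta$-family is an atlas.
\end{prop}

\begin{proof}
The diagram lies over $\Tor_S$ through the \'etale maps $\Afr_{P,n} \to \Afr_{P,1} \to \Tor_S$.
Let $z$ be a geometric point of $\Tor_S$, say the image of $0_s \in \Afr_{P,1}$.
For $j = (U_j, \sigma, n)$ we have
\[
    (\Afr_j)_z = \coprod_{s'} \Face(P, P_{\sigma,s'}) \times BT_\sigma[n]_{s'}.
\]
Let $F$ be the groupoid of objects $\tau \in |\Delta|_s$ equipped with an isomorphism $P \cong P_\tau$.
By (F1), the $T_\sigma[n]$-invariant map $\colim_{\tau \in F} \Hom(\tau, \sigma_{s'}) \to \Face(P, P_{\sigma,s'})$ is an equivalence.
Taking quotients by $T_\sigma[n]$, we see that evaluation at the vertex is an equivalence
\[
    \colim_{\tau \in F} \Phi_\tau(j) \simto (\Afr_j)_z,
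\]
natural in $j$.
Now \eqref{eq:contractible} gives $\colim_j (\Afr_j)_z = F$.
By Lemma~\ref{lem:etale_colim}, $\Afr_\Delta$ is algebraic and \'etale over $\Tor_S$, and the $\Afr_j$ form an \'etale cover of it.
The fiber of $(\Afr_j)_z \to F$ over $\tau$ is $\Phi_\tau(j)$, so we have an atlas.

Next we check quasi-separatedness.
It suffices to show that $\Afr_i \times_{(\Afr_\Delta)_U} \Afr_j \to \Afr_i$ is qcqs whenever $i$ and $j$ lie over the same $U$ and have constant cones.
This may be tested after base change along the quasi-compact surjection $\coprod_\tau U \to \Afr_i$ given by the vertices of the faces.
There it follows from \eqref{eq:hom} and (F3).

Let $\Afr_\Delta^\circ$ be the union of the images of the $\Afr_i^\circ$.
The remaining conditions for admissibility are inherited from the \'etale cover.
\end{proof}

\subsection{Morphisms}

Every pointed map from a local model factors uniquely as an interior map followed by a chart.
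For Artin fans, compare \cite[Proposition 3.1.4]{ACMW}.

\begin{lem} \label{lem:factor}
For $\Yfr$ admissible, the functor $(\sigma, h) \mapsto h^* u_\sigma$ is an equivalence
\[
    \Delta(\Yfr)\langle P \rangle \simto \Map_*(\Afr_{P,\infty}, \Yfr).
\]
It is natural in $P$ and respects twists.
\end{lem}

\begin{proof}
The last sentence holds by construction.
We check the equivalence on the stalk at $s$.
Given a pointed map $f$, choose a chart $\sigma$ with vertex $f(0_s)$.
By Proposition~\ref{prop:lift}, $f$ has a vertex-preserving lift to this chart.
By Lemma~\ref{lem:maps}, the lift is $\Afr_h$ for an interior $h$.
This proves essential surjectivity.

Now take $(\sigma, h)$ and $(\sigma', h')$, with $\sigma'$ of level $n$, and consider germs of lifts along $\Afr_{P_{\sigma'},n} \to \Yfr_U$.
By Lemma~\ref{lem:maps}, the lifts of $u_\sigma$ form $[\Hom(\sigma, \sigma')/T_{\sigma'}[n]]$.
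Likewise the lifts of $h^* u_\sigma$ form $[E/T_{\sigma'}[n]]$, where $E$ is the set of pairs
\[
    \big(h'': P \to P_{\sigma'},\ h^* u_\sigma \cong h''^* u_{\sigma'}\big).
\]
Since $\Afr_h$ preserves the vertex, Proposition~\ref{prop:lift} says that precomposition with $\Afr_h$ is an equivalence between these groupoids.
So $\Hom(\sigma, \sigma') \to E$ is bijective.
Thus isomorphisms $h^* u_\sigma \cong h'^* u_{\sigma'}$ correspond to arrows $g: \sigma \to \sigma'$ with $gh = h'$.
Any such $g$ is invertible, because $h'$ is interior.
\end{proof}

\begin{thm} \label{thm:admissible}
The assignment $\Yfr \mapsto \Delta(\Yfr)$ is an equivalence from the 2-category of admissible stacks and pointed morphisms to that of twisted cone stacks.
Its inverse is $\Delta \mapsto \Afr_\Delta$.
We have $\Yfr^\circ = S$ if and only if $\Delta(\Yfr)$ has an apex.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:colim} and Lemma~\ref{lem:limits}, the functor $f \mapsto (f \circ u_\sigma)_\sigma$ identifies $\Map_*(\Yfr, \Yfr')$ with the groupoid of $\Delta(\Yfr)$-families in $\Map_*(\Afr_{-,\infty}, \Yfr')$.
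By Lemma~\ref{lem:factor} and Example~\ref{ex:family}, this groupoid is $\Map(\Delta(\Yfr), \Delta(\Yfr'))$.
The morphism attached to $f$ is determined, up to unique isomorphism, by factorizations
\begin{equation} \label{eq:factor}
    f \circ u_\sigma \cong u_{f(\sigma)} \circ \Afr_{f_\sigma}.
\end{equation}
These compose, since composites of interior maps are interior.
So we have a fully faithful 2-functor.
It is essentially surjective by Propositions~\ref{prop:realize} and~\ref{prop:colim}(2).

Finally, the charts over $U$ with zero cone form the groupoid $\Yfr^\circ(U)$.
By (F1), an apex exists exactly when all these groupoids are contractible.
As $\Yfr^\circ$ is \'etale over $S$, this means that $\Yfr^\circ = S$.
\end{proof}

\begin{rmk}
If $\Delta$ consists of all cones with trivial twists, the groupoids $F$ in Proposition~\ref{prop:realize} are contractible, so $\Afr_\Delta = \Tor_S$.
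Hence the admissible stacks are exactly the quasi-separated stacks which admit an \'etale map to $\Tor_S$.
Such a stack has an \'etale cover by Artin cones if and only if all its twists are trivial.
Over a field, this last case is the setting of \cite[Theorem 6.11]{CCUW}.
\end{rmk}

\section{Torsors and the main theorem}

\subsection{Stacky tori}

Tensor products of complexes in this section are derived.

\begin{lem} \label{lem:tori}
The functor $\Nc \mapsto \Nc \otimes \GG_m$ is an equivalence from toric groupoids over $S$ to stacky tori over $S$.
\end{lem}

\begin{proof}
We have $\ul{\Hom}(\GG_m, \GG_m) = \ZZ$ and $\ul{\Ext}^1(\GG_m, \GG_m) = 0$ \cite[VIII, 3.3.1]{SGA7}.
The vanishing holds in the \'etale topology too, since the splittings of an extension form a $\ZZ$-torsor.
So the cone of $\ZZ \to R\ul{\Hom}(\GG_m, \GG_m)$ lies in degrees $\geq 2$.
Locally, $\Nc^\vee \otimes \Nc'$ is a complex of finite free groups in degrees $[-1, 1]$.
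Hence the cone of
\[
    R\ul{\Hom}(\Nc, \Nc') \to R\ul{\Hom}(\Nc \otimes \GG_m, \Nc' \otimes \GG_m)
\]
lies in degrees $\geq 1$.
This proves full faithfulness.
Essential surjectivity holds locally by definition, and then globally by descent.
\end{proof}

\subsection{Gerbes on the local models}

The next lemma replaces the cohomology computation in \cite[\S 10.1]{Nol}, where the hypotheses on the field were needed.

\begin{lem} \label{lem:gerbe}
For $p: \Afr_{P,n} \to U$, we have $R^2 p_* \GG_m = 0$.
\end{lem}

\begin{proof}
By finite presentation, we may assume that $U = S$ is strictly henselian, with residue field $k$.
Let $\Gfr \to \Afr_{P,n}$ be a $\GG_m$-gerbe.
Over the closed point $BT_{P,k}$ it is $BG$, for a central extension $G$ of $T_{P,k}$ by $\GG_m$.
By Lemma~\ref{lem:groups}, $G$ is a torus, so some subtorus $H$ maps isomorphically to $T_{P,k}$.

Theorem~\ref{thm:slice} extends $BH \to BG$ to a smooth map $\Wfr \to \Gfr$.
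The composite $\Wfr \to \Afr_{P,n}$ is smooth, and it is an isomorphism over $BT_{P,k}$.
The locus where it is Deligne--Mumford of relative dimension zero is open.
So it becomes \'etale after shrinking $\Wfr$.
Its fiber over the vertex is a point, so it has a section by Proposition~\ref{prop:lift}.
This section trivializes $\Gfr$.
\end{proof}

\subsection{Torsors are support functions}

Let $\Tfr = \Nc \otimes \GG_m$.
The $T_P$-torsor $V_P \to \Afr_{P,1}$ is trivialized over $\Afr_{P,1}^\circ$ by $1 \in V_P$.
Pulling it back to $\Afr_{P,n}$ and pushing it out along $b \otimes \GG_m$ defines a map
\begin{equation} \label{eq:torsor}
    \Hom(P^\gp, \Nc|_U) \to \Tors_*(\Afr_{P,n}, \Tfr).
\end{equation}
It is natural in $U$, $P$, $n$, and $\Nc$.
It is also compatible with the trivial action of $T_P[n]$ on the source, because it factors through level one.

\begin{prop} \label{prop:torsors}
The map \eqref{eq:torsor} is an equivalence.
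Consequently, for $\Yfr$ admissible, there is an equivalence $\Tors_*(\Yfr, \Tfr) \simeq \SF(\Delta(\Yfr), \Nc)$, natural in $\Yfr$ and $\Nc$.
\end{prop}

\begin{proof}
Let $M$ be the character sheaf of $T_P$, and let $p^\circ: BT_P[n] \to U$ be the restriction of $p$.
Let $C$ be the fiber of $Rp_* \GG_m \to Rp^\circ_* \GG_m$.
By Lemma~\ref{lem:maps}, this map is the identity of $\GG_m$ in degree $0$ and the projection $M \to M/nM$ in degree $1$.
Together with Lemma~\ref{lem:gerbe}, this gives
\[
    H^0(C) = 0, \qquad H^1(C) = nM, \qquad H^2(C) = 0.
\]
The torsor $V_P$ defines a map $M[-1] \to C$, which is multiplication by $n$ in degree $1$.
So its cone lies in degrees $\geq 3$.
After tensoring with $\Nc[1]$, the cone lies in degrees $\geq 1$.
Therefore
\[
    \tau^{\leq 0} R\Gamma(U, M \otimes \Nc) \simto \tau^{\leq 0} R\Gamma(U, C \otimes \Nc[1]).
\]
By the projection formula, this is \eqref{eq:torsor}.

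Proposition~\ref{prop:colim} gives $\Yfr = \colim_i \Afr_i$, and base change gives $\Yfr^\circ = \colim_i \Afr_i^\circ$.
So $\Tors_*(\Yfr, \Tfr) = \lim_i \Tors_*(\Afr_i, \Tfr)$, which is $\SF(\Delta(\Yfr), \Nc)$ by Lemma~\ref{lem:limits}.
Naturality follows from \eqref{eq:factor} and the naturality of \eqref{eq:torsor}.
\end{proof}

\subsection{Geometrization}

\begin{dfn}
The \emph{geometrization} $\Xfr_\Sigma$ of $\Sigma = (\Delta, \Nc, b)$ is the $(\Nc \otimes \GG_m)$-torsor over $\Afr_\Delta$ which corresponds to $b$.
Its dense torus is the preimage of $\Afr_\Delta^\circ = S$.
\end{dfn}

\begin{thm} \label{thm:main}
Geometrization is an equivalence of 2-categories $\TwFan_S \simto \TStk_S$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:eqvar}, $\TStk_S$ is the 2-category of triples $(\Afr, \Tfr, c)$ built from the bifunctor $\Tors_*$.
By definition, $\TwFan_S$ is the 2-category of triples $(\Delta, \Nc, b)$ built in the same way from $\SF$.
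Theorem~\ref{thm:admissible} matches the first entries, Lemma~\ref{lem:tori} matches the second, and Proposition~\ref{prop:torsors} matches the bifunctors.
\end{proof}

\begin{rmk} \label{rmk:basic}
Let $\sigma \in |\Sigma|(U)$ have trivial twist.
Put $\Afr_\sigma = \Afr_{P_\sigma,1}$ and $\Xfr_\sigma = \Xfr_\Sigma \times_{\Afr_\Delta} \Afr_\sigma$.
Locally, write $\Nc = [N^{-1} \to N^0]$ and $T^i = N^i \otimes \GG_m$, and lift $b_\sigma$ to $N^0$.
Then
\[
    \Xfr_\sigma = \big[ (V_\sigma \times T^0)/(T_\sigma \times T^{-1}) \big].
\]
So $\Xfr_\sigma$ is locally \emph{basic}: it is the quotient of an affine toric scheme by a diagonalizable group acting through the torus.
By the theorem, over an algebraically closed field the toric maps from $\GG_m$ and from $\AA^1$ to $\Xfr_\sigma$ recover $\Nc$ and $P_\sigma$.
This is how the geometrization of \cite{Nol} is inverted in \cite[\S 11.2]{Nol}, so the two functors agree where both are defined.
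\end{rmk}

\part{Applications} \label{part:app}

\section{Reading off the diagonal}

Let $\Xfr = \Xfr_\Sigma$ and $\Afr = \Xfr/\Tfr$.
For a geometric point $s$ of $S$, the charts of $\Afr$ restrict to an atlas of the fiber $\Afr_s$.
By Proposition~\ref{prop:colim}(2), the fan of $\Xfr_s$ is therefore the stalk $\Sigma_s$.
By \eqref{eq:eval}, the torus orbits in $\Xfr_s$ correspond to the isomorphism classes in $|\Sigma|_s$.

\begin{thm} \label{thm:diagonal}
\leavevmode
\begin{enumerate}
    \item The diagonal of $\Xfr \to S$ is separated if and only if no object of $|\Sigma|$ has a nontrivial automorphism. In this case all geometric stabilizers of $\Xfr$ are diagonalizable.
    \item The following are equivalent:
    \begin{enumerate}
        \item The diagonal is quasi-affine.
        \item $|\Sigma|$ is equivalent to a sheaf of posets.
        \item Every point of $\Xfr$ has a basic open neighborhood after an \'etale base change on $S$.
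    \end{enumerate}
    \item The diagonal is affine if and only if $|\Sigma|$ is equivalent to a sheaf of posets with binary meets, compatible with restriction.
\end{enumerate}
\end{thm}

\begin{proof}
(1, $\Leftarrow$).
The twists are trivial.
By \eqref{eq:hom}, the \'etale map $\Afr_\sigma \to \Afr_U$ is representable, and its fiber over $u_\sigma(0_s)$ is the single point $\Hom(\sigma, \sigma)_s$.
So it preserves the stabilizer of the vertex.
Applying this to the faces of $\sigma$, we see that it preserves all stabilizers.
Thus the inertia of $\Afr$ pulls back to that of $\Afr_\sigma$, which is separated.
So $\Afr$ has separated diagonal, and so does $\Xfr$, because $\Xfr \to \Afr$ has affine diagonal.
The maps $\Xfr_\sigma \to \Xfr$ also preserve stabilizers, which are therefore diagonalizable.

(1, $\Rightarrow$).
Let $g \neq \id$ be an automorphism of $\sigma \in |\Sigma|_s$.
It has finite order by (F3).
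So it fixes some $x$ in the interior of $P_\sigma$, which we may take to be divisible by a level of $\sigma$.
Then $x$ defines a morphism from the fan of $\AA^1$ to $\Sigma_s$.
The automorphism of $b_\sigma(x)$ induced by $g$ has finite order, so it is trivial.
Hence $g$ is a nontrivial 2-automorphism of this morphism which is the identity on toric groupoids.
By Theorem~\ref{thm:main}, the map $\AA^1 \to \Xfr_s$ has a nontrivial automorphism which is trivial on $\GG_m$.
So the diagonal is not separated.

(2, b $\Rightarrow$ c).
By \eqref{eq:hom}, the \'etale maps $\Afr_\sigma \to \Afr_U$ have at most one point in each fiber, so they are open immersions.
Now use Remark~\ref{rmk:basic}.

(2, c $\Rightarrow$ a).
For basic opens $\Ufr, \Ufr' \subset \Xfr_U$, the diagonal restricts to
\begin{equation} \label{eq:graph}
    \Ufr \cap \Ufr' \to (\Ufr \cap \Ufr') \times_U \Ufr' \to \Ufr \times_U \Ufr'.
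\end{equation}
The first map is affine, and the second is a quasi-compact open immersion.

(2, a $\Rightarrow$ b).
By (1), there are no nontrivial automorphisms.
Let $g_1, g_2: \tau \to \sigma$ be arrows in $|\Sigma|_s$.
Choose $x$ in the interior of $P_\tau$, and put $x_i = g_i(x)$.
It suffices to show that $x_1 = x_2$.
Indeed, $g_1$ and $g_2$ then have the same image, so they differ by an automorphism of $\tau$.
We may replace $\sigma$ by the face generated by $x_1 + x_2$.

The maps $(x_1, x_2), (x_2, x_1): \NN^2 \to P_\sigma$ give toric morphisms $f, f': \AA^2 \to V_\sigma \to \Xfr_s$, which agree on the diagonal line.
On $\AA^2 \setminus 0$, the arrows $g_i$ identify both with the toric morphism sending both rays to $(\tau, x)$.
This gives an isomorphism $\alpha: f \cong f'$ over $\AA^2 \setminus 0$.
Write $\Nc_s = [N^{-1} \to N^0]$, and let $\beta_i \in N^{-1}$ be the isomorphism $b_\tau(x) \cong b_\sigma(x_i)$.
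On the two basis vectors, $\alpha$ is given by $\beta_2 - \beta_1$ and $\beta_1 - \beta_2$.
So $\alpha$ is the identity on the punctured diagonal line.

The scheme $J = \ul{\Isom}(f, f')$ is open in an affine $\AA^2$-scheme $\overline{J}$.
By Hartogs's theorem, $\alpha$ extends to a section of $\overline{J}$.
Along the diagonal line this section is the identity, so it lands in $J$ at the origin too.
The resulting isomorphism $f \cong f'$ is equivariant, by density and separatedness.
By Theorem~\ref{thm:main}, it comes from an automorphism of $\sigma$ exchanging $x_1$ and $x_2$.
Hence $x_1 = x_2$.

(3, $\Leftarrow$).
We have $\Xfr_\sigma \cap \Xfr_{\sigma'} = \Xfr_{\sigma \wedge \sigma'}$, which is affine over $\Xfr_\sigma$.
So both maps in \eqref{eq:graph} are affine.

(3, $\Rightarrow$).
By (2), $|\Sigma|$ is a sheaf of posets.
It suffices to construct the meet of $\sigma, \sigma' \in |\Sigma|(U)$ near a geometric point $s$.
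So we may assume that $U$ is affine, that the cones are constant, and that $\Xfr_\sigma$ and $\Xfr_{\sigma'}$ are basic.
The open immersion $\Xfr_\sigma \cap \Xfr_{\sigma'} \to \Xfr_\sigma$ is an affine map to $\Xfr_\sigma \times_U \Xfr_{\sigma'}$ followed by a cohomologically affine projection.
It is therefore affine, by Serre's criterion.
By descent, the preimage $W \subset V_\sigma$ of $\Afr_\sigma \cap \Afr_{\sigma'}$ is affine.

The fiber $W_s$ is a nonempty invariant affine open subset, so it equals $V_{\tau,s}$ for a face $\tau$ of $\sigma$.
After shrinking $U$, we have $\tau \leq \sigma'$, so $V_\tau \subset W$.
Choose $m \in P_\sigma^\vee$ vanishing exactly on $P_\tau$.
Since $W$ is affine and $\chi^{-m}$ is regular on $W_s$, some $c\chi^{-m}$ with $c \in \Oc(U)$ and $c(s) \neq 0$ is regular on $W$.
After inverting $c$, we get $W = V_\tau$.
Thus $\tau$ is the meet of $\sigma$ and $\sigma'$ over every \'etale $U$-scheme.
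\end{proof}

\section{Consequences and examples}

\subsection{Changing the base}

\begin{cor} \label{cor:field}
Let $k$ be a field.
The toric stacks of finite type over $k$ with affine diagonal are equivalent to the twisted stacky fans over $k$ whose geometric stalk lies in $\StkFan$.
If $k$ is separably closed, of any characteristic, they are equivalent to $\StkFan$ itself.
\end{cor}

\begin{proof}
Over an algebraic closure, each chart has finitely many points.
So $\Xfr_\Sigma$ is quasi-compact if and only if the stalk of $|\Sigma|$ has finitely many isomorphism classes.
Meets in the stalk are automatically Galois-equivariant.
Now combine Theorems~\ref{thm:main} and~\ref{thm:diagonal} with Example~\ref{ex:nolan}.
\end{proof}

\begin{ex}
Splitting the dense torus is not enough to split the fan.
Let $L/k$ be a separable extension of degree $d > 1$.
The quotient of Weil restrictions $[R_{L/k}\AA^1 / R_{L/k}\GG_m]$ has trivial torus and affine diagonal.
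Its fan is a form of the cone $\NN^d$ in which the Galois group permutes the rays transitively.
So constant fans suffice only over separably closed fields.
\end{ex}

\begin{cor} \label{cor:rigid}
\leavevmode
\begin{enumerate}
    \item Every toric stack is flat over $S$, with geometrically normal fibers.
    \item For a universal homeomorphism $S_0 \to S$, base change $\TStk_S \to \TStk_{S_0}$ is an equivalence.
    \item Every toric Deligne--Mumford stack with separated diagonal has stabilizers of order prime to the characteristic.
\end{enumerate}
\end{cor}

\begin{proof}
(1). This holds for the local models, and $\Xfr \to \Xfr/\Tfr$ is smooth.

(2). The two schemes have the same \'etale site, and hence the same twisted stacky fans and the same categories $I_\Delta$.
The colimits $\Afr_\Delta$ and the maps \eqref{eq:torsor} commute with base change.

(3). The stabilizers are \'etale, and they are diagonalizable by Theorem~\ref{thm:diagonal}.
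\end{proof}

\subsection{Fans which are not posets}

From now on we work over an algebraically closed field $k$.

\begin{ex} \label{ex:twist}
Let $n > 1$ be invertible in $k$.
Take $\Nc = 0$, and let $|\Sigma|$ consist of the apex and one object $\rho$, with $P_\rho = \NN$ and $\Aut(\rho) = \mu_n$.
Let $\theta_\rho$ be the identity of $\mu_n$.
Then $\Xfr_\Sigma$ is a smooth stack with two points.
By \eqref{eq:hom}, the chart $\Afr_{\NN,n} \to \Xfr_\Sigma$ is an isomorphism over the closed point.
So this point has stabilizer $\GG_m$, acting with weight $n$ on its normal line.
This stack satisfies every hypothesis of \cite{Nol} except that on the diagonal, and it has no \'etale cover by Artin cones.
\end{ex}

\begin{ex}
Take $\Nc = 0$ and identify the two rays of $\NN^2$.
The resulting category has two arrows from the ray to the quadrant, but no nontrivial automorphisms.
So the diagonal of $\Xfr_\Sigma$ is separated but not quasi-affine, and the closed point has no basic open neighborhood.
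\end{ex}

\subsection{The remaining hypotheses}

\begin{ex} \label{ex:nonnormal}
For $q \in k^\times$, glue $\PP^1 \times \GG_m$ to itself along $(0, z) \sim (\infty, qz)$.
The result is a separated non-normal surface with dense torus $\GG_m^2$.
A toric isomorphism between two such surfaces lifts to the normalizations and sends the coordinate $z$ to $z^{\pm 1}$.
So it preserves $\{q, q^{-1}\}$, and we obtain continuous moduli.
\end{ex}

\begin{ex} \label{ex:algebras}
Let $A$ be a finite-dimensional associative unital $k$-algebra.
The stack $[A/A^\times]$ is smooth with affine diagonal, and it has a dense open point with trivial stabilizer.
Its unique closed point has stabilizer $A^\times$ and normal representation $A$.
The image of $A^\times$ spans a copy of $A$ in the endomorphisms of this representation, so the stack determines $A$.
Without a condition on stabilizers, the classification would thus contain that of all finite-dimensional algebras.
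\end{ex}

\begin{ex} \label{ex:alpha}
Let $k$ have characteristic $p$, and let $K' \subset \GG_a \times \AA^1$ be the finite flat group scheme $x^p = t^{p-1} x$ over $\AA^1 = \Spec k[t]$.
Let $E \subset \ZZ/p \times \AA^1$ be the open subgroup obtained by deleting the nonzero points over $t = 0$.
The homomorphism $E \to K'$, $a \mapsto at$, is a monomorphism.
So $K = K'/E$ is a flat group algebraic space of finite presentation.
It is trivial over $\GG_m$, and its fiber over $0$ is $\alpha_p$.
The construction is equivariant for scaling $x$ and $t$ together.

Hence $B_{\AA^1} K$ is a smooth quasi-separated stack with dense torus $\GG_m$.
Its stabilizers are finite, so they are geometrically reductive.
By Proposition~\ref{prop:stab}, it is not the geometrization of any twisted stacky fan.
\end{ex}

\begin{thebibliography}{ACMW}

\bibitem[ACMW]{ACMW} D.~Abramovich, Q.~Chen, S.~Marcus, and J.~Wise, \emph{Boundedness of the space of stable logarithmic maps}, J. Eur. Math. Soc. \textbf{19} (2017); arXiv:1408.0869.

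\bibitem[ACV]{ACV} D.~Abramovich, A.~Corti, and A.~Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003).

\bibitem[AW]{AW} D.~Abramovich and J.~Wise, \emph{Birational invariance in logarithmic Gromov--Witten theory}, Compos. Math. \textbf{154} (2018); arXiv:1306.1222.

\bibitem[AHHR]{AHHR} J.~Alper, J.~Hall, D.~Halpern-Leistner, and D.~Rydh, \emph{Artin algebraization for pairs with applications to the local structure of stacks and Ferrand pushouts}, Forum Math. Sigma \textbf{12} (2024); arXiv:2205.08623.

\bibitem[AHR1]{AHR1} J.~Alper, J.~Hall, and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. (2) \textbf{191} (2020), 675--738.

\bibitem[AHR2]{AHR2} J.~Alper, J.~Hall, and D.~Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162.

\bibitem[BCS]{BCS} L.~Borisov, L.~Chen, and G.~Smith, \emph{The orbifold Chow ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. \textbf{18} (2005).

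\bibitem[CCUW]{CCUW} R.~Cavalieri, M.~Chan, M.~Ulirsch, and J.~Wise, \emph{A moduli stack of tropical curves}, Forum Math. Sigma \textbf{8} (2020); arXiv:1704.03806.

\bibitem[Del]{Del} P.~Deligne, \emph{La formule de dualit\'e globale}, SGA 4, Expos\'e XVIII, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[vDdB]{vDdB} R.~van Dobben de Bruyn, \emph{Constructible sheaves on toric varieties}, arXiv:2410.06280.

\bibitem[FMN]{FMN} B.~Fantechi, E.~Mann, and F.~Nironi, \emph{Smooth toric Deligne--Mumford stacks}, J. Reine Angew. Math. \textbf{648} (2010).

\bibitem[GS]{GS} A.~Geraschenko and M.~Satriano, \emph{Toric stacks II: Intrinsic characterization of toric stacks}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1073--1094.

\bibitem[GSe]{GSe} A.~Geraschenko and M.~Satriano, \emph{Erratum} to \cite{GS}, \url{https://math.uwaterloo.ca/~msatrian/papers/Toric-erratum.pdf}.

\bibitem[GM]{GM} W.~D.~Gillam and S.~Molcho, \emph{A theory of stacky fans}, arXiv:1512.07586.

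\bibitem[Iwa]{Iwa} I.~Iwanari, \emph{The category of toric stacks}, Compos. Math. \textbf{145} (2009); arXiv:math/0610548.

\bibitem[NSS]{NSS} T.~Nikolaus, U.~Schreiber, and D.~Stevenson, \emph{Principal $\infty$-bundles: general theory}, J. Homotopy Relat. Struct. \textbf{10} (2015).

\bibitem[Nol]{Nol} J.~S.~Nolan, \emph{A functorial classification of toric stacks}, arXiv preprint, October 2026.

\bibitem[Ols]{Ols} M.~Olsson, \emph{Logarithmic geometry and algebraic stacks}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003).

\bibitem[Ric]{Ric} T.~Richarz, \emph{Spaces with $\GG_m$-action, hyperbolic localization and nearby cycles}, J. Algebraic Geom. \textbf{28} (2019); arXiv:1611.01669.

\bibitem[SGA7]{SGA7} A.~Grothendieck et al., \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

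\bibitem[Tyo]{Tyo} I.~Tyomkin, \emph{Tropical geometry and correspondence theorems via toric stacks}, Math. Ann. \textbf{353} (2012).

\end{thebibliography}

\end{document}
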